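# Satisfiability for XPath on Data Trees with Ordered Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide satisfiability for the downward, forward and vertical fragments of XPath when data values may be compared by all of $=,\neq,<,\le,>,\ge$. These fragments were known to be decidable for $=$ and $\neq$. With order, and with Kleene star on arbitrary paths, the downward fragment is ExpTime-complete, while the forward and vertical fragments are complete for the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$. More generally, the vertical fragment is decidable over every data domain whose coloured finite substructures are well-quasi-ordered and have a decidable monadic second-order theory. This covers strings compared by prefix and by lexicographic order. Comparison by substring is undecidable. The proofs rest on normal forms and on canonical models glued from copies of subtrees.

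## 1 Introduction

An XML document is commonly modelled as a *data tree*: a finite tree in which each node has a label from a finite alphabet and a value from an infinite domain. Queries in XPath [26] move through the tree along axes such as 'child' ($\downarrow$), 'parent' ($\uparrow$) and 'next sibling' ($\rightarrow$), and compare the values they reach. A *path expression* $\alpha$ describes a way of moving, and a *node expression* describes a property of a node. The two are linked by *data-aware diamonds*. For instance, $\langle\alpha<\beta\rangle$ holds at $x$ if some value reached from $x$ by $\alpha$ is smaller than some value reached from $x$ by $\beta$.

Satisfiability is the basic problem in the static analysis of such queries, since containment and equivalence reduce to it. When all axes are present it is undecidable, already for equality tests [15]. Three large fragments are known to be decidable: the *downward* fragment [9], the *forward* fragment, which also moves right [10], and the *vertical* fragment, which moves down and up [14].

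All three results concern the comparisons $=$ and $\neq$. The standard also provides $<,\le,>,\ge$, which are needed for prices, ranks or timestamps. To our knowledge, satisfiability for these fragments with order comparisons has remained open.

Order removes a freedom on which the known proofs depend. Under equality, values that play the same role are interchangeable, so a subtree can be described by counting them. Under order they form a word. The proof for the vertical fragment shows the difficulty. It replaces a subtree by several copies of a smaller one, which together supply all the original values. But the copies of a subword need not cover the word: $abba$ is a subword of $ababa$, and no occurrence of it uses the middle letter.

### 1.1 Contributions

We determine the complexity of all three fragments over finite trees with ordered data.

| Fragment | Axes | With $=,\neq$ (known) | With order (this paper) |
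|---|---|---|---|
| downward | $\downarrow$ | ExpTime-complete | ExpTime-complete |
| forward | $\downarrow,\rightarrow$ | decidable, not primitive recursive | $\mathbf F_{\omega^\omega}$-complete |
| vertical | $\downarrow,\uparrow$ | decidable, not primitive recursive | $\mathbf F_{\omega^\omega}$-complete |

Our main result, Theorem 18, goes beyond linear orders. It decides the vertical fragment over every *tame* data domain (Definition 12), including strings with prefix and lexicographic comparisons. In the other direction, satisfiability is undecidable as soon as the comparisons define arbitrarily long induced paths. This happens with the substring relation, and with prefix and suffix together.

The method comes from the completeness proof of Abriola, Descotte, Fervari and Figueira [1] for XPath with the child axis. Their normal forms record which pairs of paths share a value. Their canonical model hangs from the root separate copies of subtrees for each positive diamond, and glues each copy to the rest at one chosen value.

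We proceed in two stages. For the downward and forward fragments we add extreme values to these normal forms, and use density in place of fresh values. For the vertical fragment we keep the principle that *each copy is responsible for one witness*. Accordingly, we compare descriptions of subtrees with one distinguished fact. The covering difficulty then disappears, and ordinary embeddings suffice.

### 1.2 Related Work

The closest work is that of Figueira and Segoufin [14], who decide the vertical fragment over pure equality by combining subtree duplication with a well-quasi-order. We use both ideas. Our procedure differs in ordering pointed descriptions, and in iterating monadic second-order (MSO) definitions instead of exploring a transition system. It needs no symmetry of the domain.

Duplication also underlies Figueira's ExpTime bound for the downward fragment [9]. His proof for the forward fragment [10] builds on Jurdziński and Lazić [17], and the same paper treats one-register automata on ordered data *words*. Our forward procedure follows that well-quasi-order method, and is the part of this paper nearest to existing techniques. Non-primitive-recursive lower bounds for equality are in [13]. Other fragments with equality tests are studied in [3, 4, 11].

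Comparisons other than equivalences are axiomatized in [2], for the child axis alone. Ordered data on trees has been studied for two-variable logic [23] and for constraints between nearby nodes [8]. Neither setting compares the ends of two unbounded paths. That order tests depend only on extreme values is used for query evaluation in [6].

Well-quasi-ordering of coloured substructures appears as a criterion for register automata in [5] and for Petri nets with data in [19]. Our hardness proof adapts the encodings of faulty channels known from timed and register automata [12, 20]. The summaries of loops in §4.2 are standard for two-way automata [25].

### 1.3 Organization

In §2 we fix the syntax, the semantics and some tools. In §3 we treat the downward and forward fragments, giving normal forms (§3.1), then the decision procedures and the canonical model (§3.2). In §4 we introduce tame domains (§4.1) and follow the same route for the vertical fragment (§4.2, §4.3). Lower bounds are in §5 and final remarks in §6. Two proofs are deferred to Appendix A.

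## 2 Preliminaries

**Data trees.** A *data domain* $\mathbb D$ is a set $D$ with finitely many binary relations, called *comparisons*, among them $=$ and $\neq$. A *data tree* is a finite tree with ordered siblings in which each node $x$ has a label from a finite alphabet $\mathbb A$ and a value $\delta(x)\in D$.

By *ordered data* we mean $(\mathbb Q;=,\neq,<,\le)$. Tests with $>$ and $\ge$ are obtained by swapping sides. As trees are finite, any other infinite linear order gives the same satisfiable expressions.

**Syntax.** Path and node expressions are given by

$$\alpha,\beta::=\varepsilon\mid{\downarrow}\mid{\uparrow}\mid{\rightarrow}\mid[\varphi]\mid\alpha\beta\mid\alpha\cup\beta\mid\alpha^*,\qquad \varphi,\psi::=a\mid\neg\varphi\mid\varphi\wedge\psi\mid\langle\alpha\rangle\mid\langle\alpha\,R\,\beta\rangle,$$

where $a\in\mathbb A$ and $R$ is a comparison. We write $\alpha^+$ for $\alpha\alpha^*$. The three fragments use the axes listed in §1.1.

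**Semantics.** A path expression denotes a binary relation on nodes. The expression $\varepsilon$ is the identity, and $[\varphi]$ is the identity on the nodes satisfying $\varphi$. The other operations are composition, union and reflexive-transitive closure.

A node $x$ satisfies $\langle\alpha\,R\,\beta\rangle$ if there are $(x,y)\in\alpha$ and $(x,z)\in\beta$ with $\delta(y)\,R\,\delta(z)$. We treat $\langle\alpha\rangle$ as $\langle\alpha=\alpha\rangle$. Labels and connectives have their usual meaning.

An expression $\varphi$ is *satisfiable* if it holds at some node of some data tree. For upper bounds we replace $\varphi$ by $\langle\downarrow^*[\varphi]\rangle$ and ask that it hold at the root.

**Example 1.** The vertical expression

$$\langle\downarrow[\mathit{price}]=\uparrow^*\downarrow[\mathit{offer}]\rangle\wedge\neg\langle\uparrow^*\downarrow[\mathit{limit}]<\downarrow[\mathit{price}]\rangle$$

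says that a price of the current node matches an offer attached to it or to an ancestor, and that none of its prices exceeds a limit attached there.

**Types and walks.** Fix an input $\varphi$. Let $\Phi$ consist of its node subexpressions and the labels. A *type* is a subset of $\Phi$ that contains exactly one label and respects $\neg$ and $\wedge$.

For each side $\alpha$ of each diamond in $\Phi$, take a finite automaton for $\alpha$, read as a regular expression over axes and tests. It has an initial state $q_\alpha$ and one final state. Let $Q$ be the disjoint union of the state sets; its size is polynomial in the input. Tests and $\varepsilon$-transitions are called *stationary*.

A *typing* assigns to each node $x$ a type $\tau(x)$ containing the label of $x$. A *walk* is a sequence of pairs (node, state) that follows the transitions, where a test $[\psi]$ is enabled at $x$ iff $\psi\in\tau(x)$. Let $V(x,q)$ be the set of values of the nodes at which a walk from $(x,q)$ reaches a final state.

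**Fact 2.** *The true typing, which gives each node the expressions of $\Phi$ that hold there, is the only typing such that for all $x$ and all $\theta=\langle\alpha\,R\,\beta\rangle\in\Phi$:*

- *$(+)$ if $\theta\in\tau(x)$, then $d\,R\,e$ for some $d\in V(x,q_\alpha)$ and $e\in V(x,q_\beta)$;*
- *$(-)$ if $\theta\notin\tau(x)$, then there is no such pair.*

This follows by induction on subexpressions, since walks from $q_\alpha$ and $q_\beta$ test only proper subexpressions of $\theta$.

**Well-quasi-orders.** A sequence $w_0,w_1,\dots$ in a quasi-order is *bad* if there are no $i<j$ with $w_i\sqsubseteq w_j$. A *well-quasi-order* (wqo) has no infinite bad sequence. Words over a finite alphabet form a wqo under the subword order [16]. A sequence of words is *$(g,n)$-controlled* if $|w_i|\le g^i(n)$ for all $i$.

Let $F_{\omega^\omega}$ be the fast-growing function of level $\omega^\omega$. The class $\mathbf F_{\omega^\omega}$ consists of the problems solvable in time $F_{\omega^\omega}(e(n))$ for some multiply recursive $e$. A running time that is primitive recursive in such a bound stays in the class [21].

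**Theorem 3** ([22], with [21, §4]). *For every increasing elementary function $g$ there is a primitive recursive $e$ such that every $(g,n)$-controlled bad sequence of words over $p$ letters has length at most $F_{\omega^\omega}(e(n+p))$.*

## 3 Downward and Forward XPath

This section is about ordered data. To handle both fragments together, we let the edges of a tree carry *directions*.

- In the downward case the only direction is $\downarrow$, and a node has any number of successors.
- In the forward case the directions are $1$ (first child) and $2$ (next sibling), and a node has at most one successor in each. We replace $\downarrow$ by $1\,2^*$ and $\rightarrow$ by $2$, and add the conjunct $\neg\langle2\rangle$ to $\varphi$.

In both cases a walk never leaves the subtree where it starts.

### 3.1 Normal forms

A *profile* is a function $P:\mathbb Q\to2^Q$ that is nonempty at finitely many points. Its *landmarks* are the minima and maxima of the nonempty sets $\{d: q\in P(d)\}$, for $q\in Q$. There are at most $2|Q|$ of them. Its set of *meets* is

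$$M(P)=\bigcup_d P(d)\times P(d).$$

The profile $P|Z$ agrees with $P$ on $Z$ and is empty elsewhere. The profile of a tree $t$ with root $r$ is $P_t(d)=\{q: d\in V(r,q)\}$, under the true typing.

**Definition 4** (Normal form). A *normal form* is a tuple $\nu=(\tau,Z,P,M)$. Here $\tau$ is a type, $Z\subseteq\mathbb Q$ is finite, $P$ is a profile that is empty outside $Z$, and $M\subseteq Q\times Q$. For the diamonds of $\Phi$ we require:

- $\langle\alpha=\beta\rangle\in\tau$ iff $(q_\alpha,q_\beta)\in M$;
- for $R\in\{\neq,<,\le\}$, $\langle\alpha\,R\,\beta\rangle\in\tau$ iff $d\,R\,e$ for some $d,e$ with $q_\alpha\in P(d)$ and $q_\beta\in P(e)$.

The *width* of $\nu$ is $|Z|$. A tree $t$ *realizes* $\nu$ if $\tau$ is the true type of its root, $Z$ contains the landmarks of $P_t$, $P=P_t|Z$, and $M=M(P_t)$.

**Example 5.** Suppose that $\alpha$ reaches $\{1,3,5\}$ and $\beta$ reaches $\{2,3,4\}$. The extremes $1,5$ and $2,4$ decide every order test between them. The test $\langle\alpha=\beta\rangle$ holds because of the value $3$, which is extreme in neither set. This is why $M$ is recorded.

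**Fact 6.** *Let $R\in\{\neq,<,\le\}$. If $R$ relates a member of a finite set $A\subseteq\mathbb Q$ to a member of a finite set $B\subseteq\mathbb Q$, then it relates an extreme of $A$ to an extreme of $B$. Hence, for every finite $Z$ containing the landmarks of $P_t$, the tree $t$ realizes a unique normal form $\mathrm{nf}(t,Z)$ with second component $Z$.*

Consider a root with type $\tau$, value $\delta$, and successors in directions $j_1,\dots,j_m$. We use the following notation.

- $\mathrm{pre}_i(S)$ is the set of states that reach $S\subseteq Q$ by stationary transitions enabled by $\tau$, followed by one $j_i$-transition.
- $\mathrm{own}(\delta)$ is the set of states that reach a final state by stationary transitions enabled by $\tau$. For $d\neq\delta$, $\mathrm{own}(d)=\emptyset$.
- For $K\subseteq Q\times Q$, $\mathrm{pre}_i(K)$ is the union of $\mathrm{pre}_i(\{p\})\times\mathrm{pre}_i(\{p'\})$ over $(p,p')\in K$.

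If $t$ has this root, $\tau$ is its true type, and $t_1,\dots,t_m$ are its immediate subtrees, then

$$P_t(d)=\mathrm{own}(d)\cup\bigcup_i\mathrm{pre}_i(P_{t_i}(d)).\tag{1}$$

**Definition 7.** A *recipe* for $\nu=(\tau,Z,P,M)$ is a value $\delta$ and a list of $m\ge0$ normal forms $\nu_i=(\tau_i,Z_i,P_i,M_i)$ with directions $j_i$. In the forward case the directions must be distinct. With $G(d)=\mathrm{own}(d)\cup\bigcup_i\mathrm{pre}_i(P_i(d))$, we require:

- (C1) the landmarks of $G$ lie in $Z$, and $G|Z=P$;
- (C2) $M=M(G)\cup\bigcup_i\mathrm{pre}_i(M_i)$.

**Lemma 8.** *If $t$ realizes $\nu=(\tau,Z,P,M)$, then $\nu$ has a recipe whose members are realized by immediate subtrees of $t$. Moreover:*

1. *in the downward case, it has at most $|Q|(|Z|+|Q|^2)$ members, each of width at most $2|Q|+1$;*
2. *in the forward case, its members have width at most $|Z|+|Q|^2+2|Q|$.*

*Proof.* Let $\delta$ be the value of the root. Obtain $Y$ from $Z$ by adding, for each $(q,q')\in M$, a value $d$ with $q,q'\in P_t(d)$. Write $\ell(s)$ for the set of landmarks of $P_s$.

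In the downward case, consider each $d\in Y$ and each $q\in P_t(d)\setminus\mathrm{own}(d)$. Choose an immediate subtree $s$ that contributes $q$ at $d$ in (1), and list $\mathrm{nf}(s,\ell(s)\cup\{d\})$. In the forward case, list $\mathrm{nf}(s,\ell(s)\cup Y)$ for each immediate subtree $s$.

In both cases $G(d)\subseteq P_t(d)$ for all $d$, with equality on $Y$. Since $Y$ contains the landmarks of $P_t$, the profiles $G$ and $P_t$ have the same landmarks. This gives (C1). The choice of $Y$ gives $M(G)=M$, and (1) gives $\mathrm{pre}_i(M_i)\subseteq M$. This gives (C2). ∎

### 3.2 Decision procedures

We first state the converse of Lemma 8 and draw its consequences. It is proved in §3.2.1.

**Lemma 9.** *If $\nu$ has a recipe whose members are realizable, then $\nu$ is realizable.*

Realizability is invariant under automorphisms of $(\mathbb Q,<)$. Only the relative order of the rationals in a normal form or a recipe therefore matters.

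**Theorem 10.** *Satisfiability of downward XPath over ordered data is ExpTime-complete.*

*Proof.* Hardness holds without order [9]. For the upper bound, put $w=2|Q|+1$. Consider normal forms of width at most $w$, up to automorphism. Compute the least set $\mathcal N$ of them that contains $\nu$ whenever $\nu$ has a recipe with at most $|Q|(w+|Q|^2)$ members, all in $\mathcal N$.

By Lemma 9, every member of $\mathcal N$ is realizable. By Lemma 8 and induction on height, every realizable normal form of width at most $w$ is in $\mathcal N$. So $\varphi$ is satisfiable iff it belongs to the type of a member of $\mathcal N$.

Each normal form and each recipe considered has a description of polynomial size, and (C1) and (C2) can be checked in polynomial time. Hence $\mathcal N$ is computed in exponential time. ∎

**Theorem 11.** *Satisfiability of forward XPath over ordered data is in $\mathbf F_{\omega^\omega}$.*

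*Proof.* Encode $\nu=(\tau,Z,P,M)$ by a word. Its first letter is $(\tau,M)$. Then comes one letter for each $d\in Z$, in increasing order. This letter gives $P(d)$ and the *roles* of $d$, that is, the states for which $d$ is the minimum and those for which it is the maximum.

For realizable $\nu$, let $h(\nu)$ be the least height of a tree realizing it. Suppose that $\nu$ and $\nu'$ are realizable and that the word of $\nu$ is a subword of the word of $\nu'$. We claim that $h(\nu)\le h(\nu')$.

Indeed, the two have the same $M$, and a state $q$ occurs in the profile iff $(q,q)\in M$. So the same roles occur in both words, each exactly once. The positions used by the subword thus form a set $Z_0$ that contains all landmarks of $\nu'$. If $t$ realizes $\nu'$, then $\mathrm{nf}(t,Z_0)$ is $\nu$ up to automorphism. This proves the claim.

A *derivation* is a finite tree of normal forms in which the children of each node form a recipe for it. By Lemma 9, its root is realizable.

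Conversely, let $\varphi$ be satisfiable. Start from a realizable normal form of width at most $2|Q|$ whose type contains $\varphi$. Apply Lemma 8 repeatedly, always to a realizing tree of least height. This yields a derivation in which $h$ strictly decreases along branches, and the width grows by at most $|Q|^2+2|Q|$ per step. By the claim, each branch gives a bad sequence of words.

These sequences are controlled by $x\mapsto2x$, from a polynomial initial bound, and their alphabet has exponential size. Theorem 3 bounds their length by some $N$. It suffices to search through the derivations with such branches. They have at most $2^N$ nodes, so the search takes time elementary in $N$ and the input. ∎

#### 3.2.1 Canonical model

**Insight into the construction.** As in [1], we hang one tree for each member of the recipe below a new root. The values named in the recipe are glued as prescribed. Any further coincidence between two subtrees could create an unwanted meet. We cannot rename the remaining values freely, but we can move them slightly. This separates them and changes no landmark.

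**Formalization.** Let $t_i$ realize $\nu_i$, and put $Y=Z\cup\{\delta\}\cup Z_1\cup\dots\cup Z_m$.

For $i=1,\dots,m$ in turn, apply to $t_i$ an automorphism of $(\mathbb Q,<)$ that fixes $Z_i$ pointwise. Choose it so that every other value of $t_i$ lands outside $Y$ and outside the values of $t_1,\dots,t_{i-1}$. This is possible because each open interval determined by $Z_i$ is dense and only finitely many points must be avoided. The tree $t_i$ still realizes $\nu_i$.

Let $t$ have a root with value $\delta$ and the label in $\tau$, and let $t_i$ hang from it in direction $j_i$. Put

$$H(d)=\mathrm{own}(d)\cup\bigcup_i\mathrm{pre}_i(P_{t_i}(d)).$$

The construction has two consequences.

- (i) $H$ and $G$ agree on $Y$. Indeed, a point of $Y\setminus Z_i$ is not a value of $t_i$, so $P_{t_i}$ and $P_i$ agree on $Y$.
- (ii) A point $d\notin Y$ occurs in at most one $t_i$. So $H(d)$ is empty or equals $\mathrm{pre}_i(P_{t_i}(d))$ for that $i$.

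**Verification of the landmarks.** The set $\{d:q\in H(d)\}$ is a union of sets $\{d:p\in P_{t_i}(d)\}$, possibly with $\{\delta\}$. The set $\{d:q\in G(d)\}$ is the same union with $P_i$ in place of $P_{t_i}$. Corresponding sets have the same extremes, because $Z_i$ contains the landmarks of $P_{t_i}$. So $H$ and $G$ have the same landmarks. By (C1) and (i), these lie in $Z$, and $H|Z=P$.

**Verification of the meets.** If $d\in Y$, then $H(d)\times H(d)\subseteq M(G)$ by (i). If $d\notin Y$ and $H(d)\neq\emptyset$, then $H(d)\times H(d)\subseteq\mathrm{pre}_i(M_i)$ for some $i$, by (ii). Thus $M(H)\subseteq M$ by (C2).

Conversely, $G$ is empty outside $Y$, so $M(G)\subseteq M(H)$. Each pair in $M_i$ lies in some $P_{t_i}(d)\times P_{t_i}(d)$, so $\mathrm{pre}_i(M_i)\subseteq M(H)$. Hence $M(H)=M$.

**Verification of the type.** Give the root $r$ the type $\tau$, and give the other nodes their true types. For this typing, $H(d)=\{q:d\in V(r,q)\}$. The two previous verifications, Fact 6 and Definition 4 show that $(+)$ and $(-)$ hold at $r$. They hold at the other nodes because walks from those nodes never reach $r$.

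By Fact 2 the typing is the true one. So $H=P_t$, and $t$ realizes $\nu$. This proves Lemma 9. ∎

## 4 Vertical XPath

With the parent axis, a subtree may require unboundedly many of its values to occur elsewhere in the tree. These values cannot be moved to fresh positions, so the construction of §3 no longer applies.

### 4.1 Tame domains

An *embedding* of a finite set $X\subseteq D$ is a map $f:X\to D$ such that $d\,R\,e\iff f(d)\,R\,f(e)$ for all comparisons $R$ and all $d,e\in X$. In particular, $f$ is injective.

**Definition 12.** A data domain $\mathbb D$ is *tame* if:

- (T1) for every finite set of colours, the coloured finite subsets of $D$ form a wqo under colour-preserving embeddings;
- (T2) it is decidable whether a given MSO sentence holds in some nonempty finite induced substructure of $\mathbb D$.

**Proposition 13.** *The following domains are tame:*

1. *ordered data;*
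2. *strings over a finite ordered alphabet, with the prefix order and the lexicographic order;*
3. *$\mathbb Q^k$, with the lexicographic order and the relations "agree on the first $i$ coordinates".*

*Proof.* See Appendix A. ∎

### 4.2 Normal forms

Fix a domain $\mathbb D$ and a vertical expression $\varphi$. We express the conditions of Fact 2 as a relation between a node and the *union* of the descriptions of its children.

**Conflicts.** The *mirror* of an automaton reverses all transitions, exchanges $\downarrow$ with $\uparrow$, and exchanges the initial and final states. Write $\bar q$ for the mirror copy of a state $q$.

For each diamond $\theta=\langle\alpha\,R\,\beta\rangle\in\Phi$, build an automaton $\mathcal A_\theta$ by concatenating three parts: the mirror of the automaton of $\alpha$, a test enabled when $\theta\notin\tau(x)$, and a copy of the automaton of $\beta$. Add $\mathcal A_\theta$ and its mirror to $Q$, as disjoint components. For each state $q$ of $\mathcal A_\theta$, call $(\bar q,R,q)$ a *conflict*.

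Condition $(-)$ for $\theta$ says that no accepting walk of $\mathcal A_\theta$ leads from a node $y$ to a node $z$ with $\delta(y)\,R\,\delta(z)$.

**Modes.** A *mode* is a triple $(\tau,I,L)$, with $\tau$ a type and $I,L\subseteq Q\times Q$. At a node $x$, the relation $L$ is meant to describe the walks from $x$ back to $x$. The relation $I$ describes those that stay in the subtree of $x$.

Let $T_\tau$ be the set of pairs of states linked by a stationary transition enabled by $\tau$. For $K\subseteq Q\times Q$, put

$${\downarrow}K{\uparrow}=\{(q,q'): q\xrightarrow{\downarrow}p,\ (p,p')\in K,\ p'\xrightarrow{\uparrow}q'\text{ for some }p,p'\},$$

and define ${\uparrow}K{\downarrow}$ symmetrically.

**Summaries.** A *fact* is a mode, or an expression $\mathsf{val}(d)$, $\mathsf{reach}(q,d)$ or $\mathsf{need}(q,d)$, with $q\in Q$ and $d\in D$. The *shape* of a fact is what remains after erasing $d$. There are finitely many shapes.

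At a node $x$, the fact $\mathsf{reach}(q,d)$ will mean that a walk from $(x,q)$ accepts at a node of value $d$ in the subtree of $x$. The fact $\mathsf{need}(q,d)$ asks that $d\in V(x',q)$, where $x'$ is the parent of $x$.

A *summary* is a finite set $\sigma$ of facts that contains $\mathsf{val}(d)$ for every value $d$ it mentions. These values form its *support* $\operatorname{supp}\sigma$. Summaries are the normal forms of this section.

**Definition 14** (Step). For summaries $\sigma,\sigma'$ we write $\sigma\vdash\sigma'$ if $\sigma'$ contains exactly one mode $(\tau,I,L)$, $\operatorname{supp}\sigma\subseteq\operatorname{supp}\sigma'$, and the following hold for some $\delta\in\operatorname{supp}\sigma'$.

- (S1) $I=\big(T_\tau\cup\bigcup{\downarrow}I_0{\uparrow}\big)^*$, where the union ranges over the modes $(\tau_0,I_0,L_0)\in\sigma$. Each of these modes satisfies $L_0=(I_0\cup{\uparrow}L{\downarrow})^*$.
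- (S2) $\mathsf{reach}(q,d)\in\sigma'$ iff there is $(q,p)\in L$ such that either $p$ is final and $d=\delta$, or $p\xrightarrow{\downarrow}p'$ for some $p'$ with $\mathsf{reach}(p',d)\in\sigma$.
- (S3) There are no conflict $(\bar q,R,q)$ and values $d\,R\,e$ with $\mathsf{reach}(\bar q,d),\mathsf{reach}(q,e)\in\sigma'$.
- (S4) If $\mathsf{need}(q,d)\in\sigma$, then $(q,d)$ is served.
- (S5) For each $\langle\alpha\,R\,\beta\rangle\in\tau$ there are values $d\,R\,e$ such that $(q_\alpha,d)$ and $(q_\beta,e)$ are served.

Here $(q,d)$ is *served* if $\mathsf{reach}(q,d)\in\sigma'$, or if there are $(q,p)\in L$ and $p\xrightarrow{\uparrow}p'$ with $\mathsf{need}(p',d)\in\sigma'$.

A summary with one mode $(\tau,I,L)$ is *accepting* if $\varphi\in\tau$, $L=I$, and it has no $\mathsf{need}$ facts.

Supports never shrink along a step. A summary therefore remembers every value used below it, and we will never have to amalgamate forgotten values.

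Put $\mathcal S_0=\emptyset$. Let $\mathcal J_i$ be the set of finite unions of members of $\mathcal S_i$, including the empty union, and let

$$\mathcal S_{i+1}=\{\sigma':\ \sigma\vdash\sigma'\text{ for some }\sigma\in\mathcal J_i\}.$$

Both sequences are increasing. The sets $\mathcal S_i$ describe trees, and the sets $\mathcal J_i$ describe forests.

**Lemma 15.** *The expression $\varphi$ holds at the root of some data tree over $\mathbb D$ iff some $\mathcal S_i$ contains an accepting summary.*

*Proof.* See Appendix A. ∎

### 4.3 Decision procedure

An embedding acts on facts by renaming their values, and it fixes modes. A *pointed summary* is a pair $(\sigma,F)$ with $F\in\sigma$. We write $(\sigma,F)\sqsubseteq(\sigma',F')$ if some embedding $f$ of $\operatorname{supp}\sigma$ satisfies $f(\sigma)\subseteq\sigma'$ and $f(F)=F'$.

Let $U_i$ be the upward closure, under $\sqsubseteq$, of $\{(\sigma,F):\sigma\in\mathcal S_i,\ F\in\sigma\}$. The next lemma is the key to this section. We prove it in §4.3.1.

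**Lemma 16.** *A summary $\sigma$ belongs to $\mathcal J_i$ iff $(\sigma,F)\in U_i$ for every $F\in\sigma$.*

The sets $\mathcal J_i$ need not be upward closed under embeddings. By this lemma, they are nevertheless determined by upward closed sets.

**Lemma 17.** *Suppose that $\sigma_i\in\mathcal J_{i+1}\setminus\mathcal J_i$ for $i=0,1,\dots$. Then there are facts $F_i\in\sigma_i$ such that the sequence $(\sigma_i,F_i)$ is bad. Under (T1), $\mathcal J_{k+1}=\mathcal J_k$ for some $k$, and then $\mathcal S_{k+1}=\bigcup_i\mathcal S_i$.*

*Proof.* By Lemma 16 we can choose $F_i\in\sigma_i$ with $(\sigma_i,F_i)\in U_{i+1}\setminus U_i$. Let $i<j$. Then $(\sigma_i,F_i)\in U_j$ and $(\sigma_j,F_j)\notin U_j$. Since $U_j$ is upward closed, $(\sigma_i,F_i)\not\sqsubseteq(\sigma_j,F_j)$.

Next, (T1) makes $\sqsubseteq$ a wqo. Define the *class* of $(\sigma,F)$ to be the set of modes in $\sigma$ together with the shape of $F$. Colour each $d\in\operatorname{supp}\sigma$ by the shapes of the facts of $\sigma$ that mention $d$, with an extra mark if $F$ mentions $d$. There are finitely many classes and colours. Between two pointed summaries of the same class, a colour-preserving embedding witnesses $\sqsubseteq$.

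Hence the sequence cannot be infinite, and $\mathcal J_{k+1}=\mathcal J_k$ for some $k$. Then $\mathcal S_{k+2}=\mathcal S_{k+1}$, and both sequences are constant from there on. ∎

**Theorem 18.** *Satisfiability of vertical XPath is decidable over every tame domain.*

*Proof.* Let $X$ be a nonempty finite subset of $D$. Represent a set of facts with values in $X$ by one subset of $X$ for each shape. For a mode, this subset is $X$ or $\emptyset$.

In this representation, the following are first-order properties of the substructure on $X$: being a summary, being a single fact, inclusion, acceptance, and $\vdash$. Their formulas are computable from $\varphi$. We define $\mathcal S_0$ by falsity, and continue with

$$\begin{aligned}\mathcal J_i(\sigma)&\iff\forall F\in\sigma\ \exists\sigma_0\subseteq\sigma\ \big(F\in\sigma_0\wedge\mathcal S_i(\sigma_0)\big),\\ \mathcal S_{i+1}(\sigma')&\iff\exists\sigma\ \big(\mathcal J_i(\sigma)\wedge\sigma\vdash\sigma'\big).\end{aligned}\tag{2}$$

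These are MSO formulas. Every summary that can witness a quantifier has its support inside that of the free summary. So the formulas give the right answer in every $X$ that contains this support.

By (T2) we can decide whether $\mathcal J_{i+1}\setminus\mathcal J_i$ is empty. We do so for $i=0,1,\dots$ until it is, which happens at some $k$ by Lemma 17. We then use (T2) to decide whether $\mathcal S_{k+1}$ contains an accepting summary. By Lemmas 15 and 17, this decides satisfiability. ∎

**Theorem 19.** *Satisfiability of vertical XPath over ordered data is in $\mathbf F_{\omega^\omega}$.*

*Proof.* A finite subset of $\mathbb Q$ with a tuple of subsets is a word. We can therefore evaluate (2) with deterministic finite automata [24].

The first-order properties above have formulas of exponential size and bounded quantifier alternation. Their automata and alphabets thus have size elementary in the input. The automaton for $\mathcal J_{i+1}$ is obtained from that for $\mathcal J_i$ by a fixed number of products with these automata, projections and complementations.

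If $\mathcal J_{i+1}\neq\mathcal J_i$, their difference contains a word no longer than the product of the two automaton sizes. So there are a fixed elementary function $g$ and a number $n_0$, elementary in the input, with the following property. We can choose $\sigma_i\in\mathcal J_{i+1}\setminus\mathcal J_i$ with $1+|\operatorname{supp}\sigma_i|\le g^i(n_0)$.

Take the bad sequence $(\sigma_i,F_i)$ of Lemma 17. Write each member as a word, consisting of its class followed by the colours of its values in increasing order. A subword relation between two such words would witness $\sqsubseteq$. We thus have a $(g,n_0)$-controlled bad sequence of words, over an alphabet of elementary size.

Theorem 3 bounds the number $k$ of rounds. The total running time is primitive recursive in $k$ and the input. ∎

#### 4.3.1 Canonical model

**Insight into the construction.** We want a forest whose summary is exactly $\sigma$. For each fact of $\sigma$ we hang a separate copy of a known tree, placed so that it produces that fact. The copy produces other facts as well, including requests to the rest of the tree. All of them already belong to $\sigma$. Since the parent sees only the union, repetitions have no effect.

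**Formalization.** We first show that copies are available:

$$\text{if }\sigma'\in\mathcal S_i\text{ and }f\text{ is an embedding of }\operatorname{supp}\sigma',\text{ then }f(\sigma')\in\mathcal S_i.\tag{3}$$

We use induction on $i$, the case $i=0$ being empty. Suppose that $\sigma_1\cup\dots\cup\sigma_m\vdash\sigma'$, with all $\sigma_j\in\mathcal S_{i-1}$. The support of each $\sigma_j$ is contained in that of $\sigma'$. So $f$ is defined on it, and $f(\sigma_j)\in\mathcal S_{i-1}$ by induction. Definition 14 refers only to comparisons within $\operatorname{supp}\sigma'$, which $f$ preserves and reflects. Hence $f(\sigma_1)\cup\dots\cup f(\sigma_m)\vdash f(\sigma')$, which proves (3).

Now assume that $(\sigma,F)\in U_i$ for every $F\in\sigma$. For each $F$, choose $\rho_F\in\mathcal S_i$ and an embedding $f_F$ such that $F\in f_F(\rho_F)\subseteq\sigma$. By (3), $f_F(\rho_F)\in\mathcal S_i$.

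**Verification.** The union of the summaries $f_F(\rho_F)$ is contained in $\sigma$, and it contains every $F\in\sigma$. So it equals $\sigma$, and $\sigma\in\mathcal J_i$.

Conversely, let $\sigma\in\mathcal J_i$. Each $F\in\sigma$ lies in some $\rho\in\mathcal S_i$ with $\rho\subseteq\sigma$. The identity map witnesses $(\rho,F)\sqsubseteq(\sigma,F)$. This proves Lemma 16. ∎

## 5 Lower Bounds

Both reductions describe the branch from the root to the current node. A condition $\chi$ is imposed on this whole branch by $\neg\langle\uparrow^*[\neg\chi]\rangle$. Conditions on the labels of consecutive nodes are expressed with $\uparrow$.

**Theorem 20.** *Over ordered data, satisfiability is $\mathbf F_{\omega^\omega}$-hard for expressions that use only $\uparrow$ and $\uparrow^*$, and for those that use only $\rightarrow$ and $\rightarrow^*$. Hence the vertical and forward fragments are $\mathbf F_{\omega^\omega}$-complete.*

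*Proof.* A *lossy channel system* is a finite automaton whose transitions write or read messages in a FIFO channel, from which messages may be lost. Given states $p_0\neq p_f$, it is $\mathbf F_{\omega^\omega}$-hard to decide whether $p_f$ can be reached from $p_0$ with an initially empty channel [7, 21]. A path of transitions is a run iff some strictly increasing map from its reads to its writes sends each read to an earlier write of the same message.

Use the transitions as labels, and require that the branch spell a path from $p_0$ to $p_f$. Let $w_m$ and $r_m$ be the disjunctions of the labels that write and read $m$. Let $w$ and $r$ be their disjunctions over all $m$. Impose on the branch

$$w\to\neg\langle\varepsilon\le\uparrow^+[w]\rangle,\qquad r\to\neg\langle\varepsilon\le\uparrow^+[r]\rangle,\qquad r_m\to\langle\varepsilon=\uparrow^+[w_m]\rangle\quad\text{for all }m.$$

In a model, values increase strictly along the writes, and also along the reads. Sending each read to the write with the same value therefore gives the required map. Conversely, given a run, assign the value $i$ to the $i$-th write, and to each read the value of its write.

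For the second claim, replace $\uparrow$ by $\rightarrow$ and write the run from right to left along a row of siblings. Completeness follows from Theorems 11 and 19. ∎

Say that $\mathbb D$ *has long paths* if the symmetric closure $E$ of some union of comparisons has the following property. For every $N$ there are distinct $d_0,\dots,d_N$ such that, for $i\neq j$, we have $d_i\,E\,d_j$ iff $|i-j|=1$. The test $\langle\alpha\,E\,\beta\rangle$ is then a disjunction of diamonds.

**Theorem 21.** *If $\mathbb D$ has long paths, satisfiability over $\mathbb D$ is undecidable, already with only $\uparrow$ and $\uparrow^*$.*

*Proof.* We reduce from the halting problem for two-counter machines. The branch begins with *ruler* nodes $x_0,\dots,x_N$, where $x_i$ has the label $b_{i\bmod3}$. Each ruler node satisfies

$$\neg\langle\varepsilon=\uparrow^+\rangle\ \wedge\ \neg\langle\varepsilon\,E\,\uparrow\uparrow^+\rangle\ \wedge\ \big(\langle\uparrow\rangle\to\langle\varepsilon\,E\,\uparrow\rangle\big).$$

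Their values $d_0,\dots,d_N$ thus form a path as above.

Then come two nodes for each configuration, one per counter. The label of such a node gives the counter, the control state, the transition that led to it (if any), and a residue $c$ modulo $3$. The node satisfies $\langle\varepsilon=\uparrow^+[b_c]\rangle$. So its value is $d_i$ for a unique $i$, and $i\equiv c\pmod 3$. We read $i$ as the content of the counter. The operations are expressed as follows.

- The counter is zero iff $\langle\varepsilon=\uparrow^*[\neg\langle\uparrow\rangle]\rangle$.
- It is unchanged iff $\langle\varepsilon=\uparrow\uparrow\rangle$.
- It has increased [decreased] by one iff $\langle\varepsilon\,E\,\uparrow\uparrow\rangle$ holds and $c$ is one more [one less] than the residue of the grandparent.

We can therefore require that the configurations form a halting run. Every model yields such a run. Conversely, a halting run yields a model once $N$ exceeds all its counter values. ∎

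**Corollary 22.** *Vertical XPath over binary strings is decidable with prefix and lexicographic comparisons. It is undecidable with the substring comparison, and with prefix and suffix comparisons together.*

*Proof.* The first claim follows from Proposition 13 and Theorem 18. For the others, put $u_i=10^i1$ for $i\ge1$, and consider the sequence

$$u_1,\ u_1u_2,\ u_2,\ u_2u_3,\ u_3,\ \dots$$

Of two consecutive strings, one is a prefix or a suffix of the other. Of two non-consecutive strings, neither is a substring of the other. So Theorem 21 applies in both cases. ∎

The integers with the successor relation also have long paths. They satisfy (T2), since their finite substructures are the disjoint unions of directed paths. Thus (T1) cannot be dropped from Theorem 18.

## 6 Conclusions

Order comparisons preserve the decidability of the three classical fragments of XPath. In the downward fragment they do not raise the complexity, because each copy of a subtree needs only its landmarks and one further value. In the other two fragments a single branch or row can carry a whole ordered sequence of values, which gives the complexity of lossy channels.

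The results extend to containment. For node expressions, test $\varphi\wedge\neg\psi$. For path expressions, add to each label a bit that $\alpha$ and $\beta$ ignore, and let $m$ say that the bit is set. Then $\alpha$ is not contained in $\beta$ iff $\langle\alpha[m]\rangle\wedge\neg\langle\beta[m]\rangle$ is satisfiable.

**Corollary 23.** *Over ordered data, containment and equivalence of node expressions and of path expressions are ExpTime-complete for downward XPath, and $\mathbf F_{\omega^\omega}$-complete for forward and vertical XPath. For vertical XPath they are decidable over every tame domain.*

Some questions remain. We have not shown that Theorems 18 and 21 together cover all domains, and we have no complexity upper bound for strings with the prefix order. The construction of §3 uses density, so it does not decide the forward fragment over other tame domains. All our results concern finite trees.

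## A Missing proofs

**Proposition 13.** *Ordered data, strings with prefix and lexicographic order, and $\mathbb Q^k$ with lexicographic order and agreement on initial coordinates are tame.*

*Proof.* (1) Coloured finite subsets of $\mathbb Q$ are words. So (T1) is Higman's lemma [16], and (T2) is the decidability of MSO on finite words [24].

(2) A finite set of strings is a forest under the prefix order. Order siblings lexicographically. The lexicographic order of the whole set is then the preorder traversal of the forest. Add a root with a new colour.

By Kruskal's theorem [18], finite coloured ordered trees form a wqo under injective maps that preserve colours, lowest common ancestors and left-to-right order. Such maps preserve and reflect both comparisons, which gives (T1). Both comparisons are definable in the weak MSO theory of the full tree of strings. That theory is decidable [24] and can quantify over finite subsets, which gives (T2).

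(3) A coloured finite subset of $\mathbb Q^k$ is a $k$-fold nested sequence of colours. So (T1) follows by applying Higman's lemma $k$ times. For (T2), list the elements in order, and record on how many initial coordinates each agrees with the next. Every finite sequence over $\{0,\dots,k-1\}$ arises in this way, and the comparisons are MSO-definable from it. ∎

**Lemma 15.** *The expression $\varphi$ holds at the root of some data tree over $\mathbb D$ iff some $\mathcal S_i$ contains an accepting summary.*

*Proof.* We begin with four observations about any data tree with any typing.

*(a) Loops.* Let $I(x)$ and $L(x)$ be the sets of pairs of states linked by a walk from $x$ to $x$, respectively inside the subtree of $x$ and anywhere. Cutting a walk at its visits to $x$ gives

$$I(x)=\Big(T_{\tau(x)}\cup\bigcup_{y\text{ child of }x}{\downarrow}I(y){\uparrow}\Big)^*.$$

Likewise, $L(y)=(I(y)\cup{\uparrow}L(x){\downarrow})^*$ for each child $y$ of $x$, and $L=I$ at the root. These equations have only one solution, since they determine $I$ bottom-up and then $L$ top-down.

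*(b) Walks that end below.* Let $B_x(d)$ be the set of states $q$ such that a walk from $(x,q)$ accepts at a node of value $d$ in the subtree of $x$. The walk may leave that subtree on the way. At its last visit to $x$, it either stops or moves to the child whose subtree contains its end.

Hence $q\in B_x(d)$ iff there is $(q,p)\in L(x)$ such that either $p$ is final and $\delta(x)=d$, or $p\xrightarrow{\downarrow}p'$ with $p'\in B_y(d)$ for some child $y$. This is the recurrence (S2), and it determines $B$ bottom-up.

*(c) Walks that end elsewhere.* If a walk from $x$ ends outside the subtree of $x$, then it moves to the parent after its last visit to $x$.

*(d) Negative diamonds.* Condition $(-)$ fails somewhere iff there are a node $v$, a conflict $(\bar q,R,q)$ and values $d\,R\,e$ with $\bar q\in B_v(d)$ and $q\in B_v(e)$.

Indeed, if $(-)$ fails for $\theta$, there is an accepting walk of $\mathcal A_\theta$ from some $y$ to some $z$ with $\delta(y)\,R\,\delta(z)$. It visits the lowest common ancestor $v$ of $y$ and $z$, say in state $q$. Its first part, mirrored, shows that $\bar q\in B_v(\delta(y))$. Its second part shows that $q\in B_v(\delta(z))$. Conversely, two such walks can be joined at $(v,q)$ into an accepting walk of $\mathcal A_\theta$.

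*From a model to summaries.* Let $\varphi$ hold at the root of a data tree, and take the true typing. Let $\sigma_x$ consist of:

- the mode $(\tau(x),I(x),L(x))$;
- $\mathsf{val}(d)$ for every value $d$ of the whole tree;
- $\mathsf{reach}(q,d)$ for every $q\in B_x(d)$;
- if $x$ has a parent $x'$, $\mathsf{need}(q,d)$ for every $d\in V(x',q)$.

We check that the union of the $\sigma_y$, over the children $y$ of $x$, steps to $\sigma_x$ with $\delta=\delta(x)$. Conditions (S1), (S2) and (S3) follow from (a), (b) and (d). By (c), the pair $(q,d)$ is served whenever $d\in V(x,q)$. This gives (S4) and, with $(+)$, also (S5).

By induction on height, every $\sigma_x$ lies in some $\mathcal S_i$. The summary of the root is accepting.

*From summaries to a model.* Unfold the derivation of an accepting summary into a finite tree. Each node $x$ has a summary $\sigma_x$, obtained by a step from the union of the summaries of its children. Give $x$ the type in its mode, the label in that type, and the value $\delta$ of its step. Order siblings arbitrarily.

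By (S1), acceptance and (a), the modes contain the actual relations $I(x)$ and $L(x)$ of this typing. By (S2) and (b), the $\mathsf{reach}$ facts describe $B_x$ exactly. By (S3) and (d), condition $(-)$ holds everywhere.

We show by induction from the root downwards that $d\in V(x,q)$ whenever $(q,d)$ is served at $x$. This is clear if $\mathsf{reach}(q,d)\in\sigma_x$. Otherwise there are $(q,p)\in L(x)$ and $p\xrightarrow{\uparrow}p'$ with $\mathsf{need}(p',d)\in\sigma_x$. The root has no $\mathsf{need}$ facts, so $x$ has a parent $x'$. By (S4), the pair $(p',d)$ is served at $x'$, and so $d\in V(x',p')$ by induction. Prefixing the loop at $x$ and the upward move gives $d\in V(x,q)$.

Now (S5) yields $(+)$. By Fact 2 the typing is the true one, so $\varphi$ holds at the root. ∎
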